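\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mc}{\mathcal}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{nnclaim}{Claim}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\title{Combinatorial Banach spaces without unwanted subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodulin-Nadzieja, Farkas, Jachimek and Pelczar-Barwacz proved that every Banach space $Y$ with an unconditional basis is complemented in a combinatorial space. We ask which other subspaces such an embedding has to create, and prove the following.

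(1) If $Y$ has finite cotype, the combinatorial space can be chosen so that each of its infinite-dimensional subspaces contains $\ell_1$ or an infinite-dimensional subspace of $Y$.

(2) For arbitrary $Y$, it can be chosen to contain $c_0$ only if $Y$ does.

(3) Finite cotype cannot be dropped from (1). For a suitable $Y$, all combinatorial spaces containing $Y$ contain a fixed reflexive space totally incomparable with $Y$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mc F$ be a hereditary family of finite sets covering $\NN$, or another countable set. The \emph{combinatorial space} $X_{\mc F}$ is the completion of $c_{00}$ under
\[ \|x\|_{\mc F}=\sup\Big\{\sum_{k\in F}|x(k)|:F\in\mc F\Big\}. \]
Throughout, spaces are real, subspaces are closed and infinite-dimensional, and ``contains'' refers to isomorphic copies.

These spaces can have many subspaces. Bang and Odell \cite{BO} showed that the space generated by the chains of the dyadic tree contains every space with an unconditional basis. Our starting point is the following result of Borodulin-Nadzieja, Farkas, Jachimek and Pelczar-Barwacz, which led them to a combinatorial presentation of Pe\l czy\'nski's universal space.

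\begin{thm}[{\cite[Theorem 4.14 and Example 4.15]{Zoo}}]\label{zoo}
For every space $Y$ with a normalized $1$-unconditional basis there is a family $\mc F(Y)$ such that this basis is equivalent to a complemented block sequence in $X_{\mc F(Y)}$. The space $X_{\mc F(\ell_2)}$ does not contain $c_0$.
\end{thm}

More recently, all reflexive Musielak--Orlicz sequence spaces were embedded into the combinatorial space of the Sierpi\'nski graph \cite{BFP}, and nonseparable complemented embeddings were obtained in \cite{BMR}. These results produce prescribed subspaces, but other subspaces come with them. Already $X_{\mc F(\ell_2)}$ contains $\ell_p$ for all $1<p<2$ (Remark \ref{old}).

One extra subspace cannot be avoided, since a combinatorial space without copies of $\ell_1$ is $c_0$-saturated (see \cite[Theorem 1.1]{Zoo}). We therefore call a combinatorial space $X$ a \emph{conservative extension} of $Y$ if $X$ contains a complemented copy of $Y$ and every subspace of $X$ contains $\ell_1$ or a subspace of $Y$. Our first result strengthens Theorem \ref{zoo}.

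\begin{thm}\label{A}
Let $Y$ have a normalized $1$-unconditional basis $(b_n)$ and let $\eps>0$. There is a combinatorial space $X$ with the following properties.
\begin{itemize}
\item[(a)] A $1$-complemented block sequence in $X$ is $(1+\eps)$-equivalent to $(b_n)$.
\item[(b)] $X$ contains $c_0$ only if $Y$ does.
\item[(c)] If $Y$ has finite cotype, then $X$ is a conservative extension of $Y$.
\item[(d)] For arbitrary $Y$, every subspace of $X$ without copies of $\ell_1$ contains a basic sequence $(u_k)$ such that, for some normalized block sequence $y_k\ge0$ in $Y$, some $C$, and all $(a_k)\in c_{00}$,
\[ \frac1C\inf_{(y'_k)}\Big\|\sum a_ky'_k\Big\|\le\Big\|\sum a_ku_k\Big\|\le C\Big\|\sum a_ky_k\Big\|. \]
The infimum runs over all $0\le y_k'\le y_k$ with $\|y_k'\|\ge1/2$.
\end{itemize}
\end{thm}

The natural question is whether every space with an unconditional basis has a conservative extension. The answer is negative, even if we give up complementation and allow new copies of $c_0$.

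\begin{thm}\label{B}
There are a space $Y$ with a $1$-unconditional basis and an infinite-dimensional reflexive space $W$ such that no subspace of $W$ embeds into $Y$, but every combinatorial space containing $Y$ contains $W$.
\end{thm}

Finite cotype is inherited under finite representability. By the Maurey--Pisier theorem \cite{MP}, every space is finitely representable in any space without finite cotype. So the two theorems show that finite cotype is the weakest possible local hypothesis.

\begin{cor}
An infinite-dimensional Banach space $E$ has finite cotype if and only if every space with an unconditional basis that is finitely representable in $E$ has a conservative extension.
\end{cor}

Section \ref{prel} collects some tools. In Section \ref{family} we define the family generating $X$. As in \cite{Zoo}, the copy of $Y$ is spanned by averages over finite sets, and functionals on $Y$ are represented by densities. We make sets with different initial parts independent by means of a coding in the spirit of Maurey and Rosenthal \cite{MR}.

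In Section \ref{subspaces} we prove Theorem \ref{A} and give examples.

Section \ref{counter} contains the proof of Theorem \ref{B}. It uses a variant of a space of Odell and Schlumprecht \cite{OS}, special sequences as in Gowers and Maurey \cite{GM}, and the representation of unconditional norms by branches of a tree, as in \cite{BO}. Section \ref{questions} lists what remains open.

\section{Preliminaries}\label{prel}

We identify sets with their characteristic functions, write $\la f,u\ra=\sum_\omega f(\omega)u(\omega)$, and denote by $P_A$ the restriction to $A$. The closure $\overline{\mc F}$ consists of the sets whose finite subsets all lie in $\mc F$. We use freely the Bessaga--Pe\l czy\'nski selection principle and James' theorems on unconditional bases (see \cite{LT}), as well as the following standard facts.

\begin{fact}\label{ell1}
{\rm(i)} A bounded disjointly supported sequence $(u_k)$ in $X_{\mc F}$ with $\inf_k\la A,|u_k|\ra>0$ for some $A\in\overline{\mc F}$ is equivalent to the basis of $\ell_1$.

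{\rm(ii)} If all components of a seminormalized sequence in an $\ell_1$-sum of Banach spaces tend to $0$ in norm, then a subsequence is equivalent to the basis of $\ell_1$.
\end{fact}

The next lemma is an abstract form of an argument used by Hagler \cite{H} to find $c_0$ in a tree space.

\begin{lem}\label{peaks}
Let $P$ be a compact metric space and let $\psi_k:P\to[0,1]$ be continuous functions tending to $0$ pointwise. Suppose that for each $\delta>0$ there is an $r$ such that, for large $k$, the set $\{\psi_k\ge\delta\}$ is covered by $r$ sets whose diameters tend to $0$ as $k\to\infty$. Then $\sum_l\psi_{k_l}\le3$ for some subsequence.
\end{lem}

\begin{proof}
After a diagonalization, for each $l$ there is a finite set $Q_l$ such that every neighbourhood of $Q_l$ contains $\{\psi_k\ge2^{-l}\}$ for all large $k$. Choose $k_l$ recursively so large that the closed set $\{\psi_{k_l}\ge2^{-l}\}$ misses $Q_l$ and
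\[ \{\psi_{k_l}\ge2^{-i}\}\cap\{\psi_{k_i}\ge2^{-i}\}=\emptyset\qquad(i<l). \]
Fix $p\in P$. The terms with $\psi_{k_l}(p)<2^{-l}$ add up to at most $1$. If the other terms have indices $l_1<l_2<\dots$, they are bounded by $1,2^{-l_1},2^{-l_2},\dots$ respectively.
\end{proof}

\section{The generating family}\label{family}

Fix $Y$, $(b_n)$ and $\eps$ as in Theorem \ref{A}. Choose numbers $1/(1+\eps)=\eps_1\ge\eps_2\ge\dots>0$ and integers $p_n\ge2$ such that
\begin{equation}\label{param}
\sum_j\eps_j+\sum_n\frac n{p_n}\le1.
\end{equation}

\subsection{Rounding functions to sets}
We define finite groups $I_n$, called \emph{levels}, by recursion. Let $C_n$ be the set of all functions on the disjoint union $I_1\cup\dots\cup I_{n-1}$ which map each $I_i$ into $\{0,1/p_i,\dots,1\}$. In particular, $C_1$ is a singleton. Put
\[ I_n=\mathbb Z_{p_n}^{\{1,\dots,n\}\times C_n},\qquad \Omega=\bigcup_nI_n. \]
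We identify $\Omega$ with $\NN$ so that the levels are successive intervals. The group $\Gamma=\prod_nI_n$ acts on $\Omega$ by translating each level, and $f^\gamma$ denotes the translate of a function $f$ by $\gamma\in\Gamma$.

A function on $\Omega$ has \emph{depth at most $j$} if, on each level, it depends only on the coordinates $(i,c)$ with $i\le j$. It \emph{vanishes below $m$} if it is zero on $I_n$ for all $n<m$.

For finitely supported $y=\sum y(n)b_n$ and for $f:\Omega\to[0,\infty)$ put
\[ \widehat y=\sum_ny(n)\frac{\chi_{I_n}}{|I_n|},\qquad \varphi(f)=\sup\{\la f,\widehat y\ra:\|y\|\le1\}. \]
Thus $\varphi(f)$ is the $Y^*$-norm of the sequence of the means of $f$ on the levels.

A \emph{grid function} maps each $I_n$ into $\{0,1/p_n,\dots,1\}$. For $0\le g\le1$, the least grid function $\lceil g\rceil\ge g$ satisfies $\lceil g\rceil\le g+w$, where $w=\sum_n\chi_{I_n}/p_n$. The restriction $f_{<n}$ of a grid function $f$ to the levels below $n$ belongs to $C_n$. If $f$ is a grid function of depth at most $j-1$ vanishing below $j$, define
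\[ R_j(f)=\bigcup_{n\ge j}\big\{\omega\in I_n:\omega(j,f_{<n})<p_nf(\omega)\big\}, \]
where $\mathbb Z_{p_n}$ is represented by $\{0,\dots,p_n-1\}$. This set has depth at most $j$, and averaging it over the coordinates $(j,c)$, $c\in C_n$, gives back $f$.

\subsection{The family}
For a set $K$ of nonnegative functions and $u\in c_{00}(\Omega)$, write $|u|_K=\sup_{g\in K}\la g,|u|\ra$. We construct $\Gamma$-invariant sets $K_j$ of functions $g:\Omega\to[0,1]$ which have depth at most $j-1$, vanish below $j$, and satisfy $\varphi(g)\le\eps_j$. Let $K_1$ consist of all such functions for $j=1$.

Given $K_j$, let $\widetilde K_j$ be the pointwise closure of $\{\lceil g\rceil:g\in K_j\}$, a compact metrizable set of grid functions. Put
\begin{align*}
\mc D_j&=\{R_j(f)^\gamma:f\in\widetilde K_j,\ \gamma\in\Gamma\},\qquad N_j(u)=\max_{i\le j}|u|_{\mc D_i},\\
B_j&=\{g\ge0:g\text{ has depth at most }j\text{ and }\la g,|u|\ra\le N_j(u)\text{ for all }u\}.
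\end{align*}
The set $B_j$ is convex and pointwise compact. It contains every nonnegative function of depth at most $j$ which is dominated by one of its members.

Let $K_{j+1}=S_j\cup L_j$, where $S_j$ and $L_j$ consist of the functions $g:\Omega\to[0,1]$ which vanish below $j+1$, satisfy $\varphi(g)\le\eps_{j+1}$, and have the respective property:
\begin{itemize}
\item[$(S_j)$] for some $m\in\NN$, the function $g$ belongs to $mB_j$ and vanishes below $m$;
\item[$(L_j)$] $g=g_1+\dots+g_r$ for some disjointly supported $g_i\in B_j$ with $g_i\le1/i$.
\end{itemize}
The first condition is of Schreier type. The weights in the second resemble those of the rapid Farah family of \cite{Zoo}. Finally, let
\[ \mc G=\Big\{F\subseteq\Omega\text{ finite}:F\subseteq\bigcup_jD_j\text{ for some }D_j\in\mc D_j\Big\},\qquad X=X_{\mc G}. \]
This family is hereditary and $\Gamma$-invariant. It covers $\Omega$ because $\eps_1\chi_{I_n}\in K_1$.

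On any finite set of levels, a function $g\in K_j$ is dominated by an average of translates of $R_j(\lceil g\rceil)$. Hence
\begin{equation}\label{dom}
|u|_{K_j}\le|u|_{\mc D_j}\le N_j(u)\le\|u\|,\qquad K_j\subseteq B_j\subseteq B_{j+1}.
\end{equation}
We also set
\begin{equation}\label{N0}
N_0(u)=|u|_{K_1}=\eps_1\Big\|\sum_n\|P_{I_n}u\|_1\,b_n\Big\|,
\end{equation}
so that $N_0\le N_1\le N_2\le\cdots$.

\begin{proof}[Proof of Theorem \ref{A}(a)]
Each $D\in\mc D_j$ satisfies $\varphi(D)\le\eps_j+\sum_{n\ge j}1/p_n$. By \eqref{param}, $\varphi(F)\le1$ for all $F\in\mc G$. Together with \eqref{N0} this gives
\[ \eps_1\|y\|\le\|\widehat y\|\le\|y\|. \]
The group $\Gamma$ acts on $X$ by isometries. Averaging over it gives a norm-one projection onto the closed span of $(\widehat{b_n})$.
\end{proof}

\section{Subspaces of the generated space}\label{subspaces}

In this section, the terms of a block sequence in $X$ are supported on successive finite intervals of levels. Every subspace of $X$ contains a basic sequence equivalent to such a block sequence.

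\subsection{Subspaces without $\ell_1$}

\begin{lem}\label{tail}
Let $Z$ be the linear span of a block sequence, and suppose that $\overline Z$ does not contain $\ell_1$.
\begin{itemize}
\item[(i)] The numbers $\tau_j=\sup\{\la\bigcup_{i>j}D_i,|u|\ra:D_i\in\mc D_i,\ u\in Z,\ \|u\|\le1\}$ tend to $0$.
\item[(ii)] There are $j\ge0$, $c>0$ and a normalized block sequence $(u_k)$ in $Z$ such that $N_j\ge c\|\cdot\|$ on its span and, if $j\ge1$, also $N_{j-1}(u_k)\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Otherwise $\tau_j>\delta>0$ for all $j$. Members of $\mc D_i$ vanish below $i$. So, in a vector witnessing $\tau_j>\delta$, we may delete the generating blocks supported on levels at most $j$. Also, only finitely many $D_i$ meet its support. We can therefore choose a block sequence $(z_k)$ in the unit ball of $Z$, integers $j_1<j_2<\dots$ and sets $D_i\in\mc D_i$ with
\[ \Big\la\bigcup_{j_k<i\le j_{k+1}}D_i,|z_k|\Big\ra>\delta. \]
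Since $\bigcup_iD_i\in\overline{\mc G}$, this contradicts Fact \ref{ell1}(i).

(ii) On $Z$ we have $\|u\|\le jN_j(u)+\tau_j\|u\|$, so some $N_j$ is equivalent to the norm there. Take the least $j\geq0$ for which $N_j$ is equivalent to the norm on the span of some block sequence in $Z$. If $j\ge1$, then $N_{j-1}$ is not equivalent to the norm on the span of any tail of that sequence. This allows us to choose $(u_k)$.
\end{proof}

If $j=0$, then $(u_k)$ is equivalent to a nonnegative block sequence in $Y$ by \eqref{N0}. In the next two subsections we fix $Z$, $(u_k)$, $c$ and $j\ge1$ as in Lemma \ref{tail}. Everything we prove there applies to subsequences of $(u_k)$ as well.

Let $E_1<E_2<\dots$ be intervals of levels supporting the $u_k$, and let $d_k=\min E_k$. We may assume that $d_1\ge j+2$. Let $\bar u_k$ be the average of $|u_k|$ over all coordinates with first index greater than $j$. Then
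\[ \la g,\bar u_k\ra=\la g,|u_k|\ra\quad\text{whenever $g$ has depth at most $j$}. \]
In particular, $N_j(\sum a_ku_k)=N_j(\sum a_k\bar u_k)$.

\subsection{Negligible sequences}
For $0<\eta\le1$ define
\[ N^\eta(v)=\sup\{\la g,|v|\ra:g\in B_j,\ g\le\eta\}. \]
Note that $N^\eta\le N^1=N_j$. A sequence with $0\le v_k\le\bar u_k$ is \emph{negligible} if
\[ \lim_{\eta\to0}\limsup_{k\to\infty}N^\eta(v_k)=0. \]

\begin{lem}\label{upper}
Every negligible sequence has a subsequence whose partial sums are $N_j$-bounded.
\end{lem}

\begin{proof}
\emph{Step 1: the functions before rounding.} By thinning out, assume that $N_{j-1}(u_k)\le2^{-k}/\max E_{k-1}$ for $k\ge2$. Since $\eps_1w\in K_1$, the sequences $N_{j-1}(v_k)$, $|v_k|_{K_1}$ and $\la w,v_k\ra$ are summable. We claim that, after a further thinning, the partial sums of $(v_k)$ are $|\cdot|_{K_j}$-bounded. This is clear for $j=1$, so let $j\ge2$.

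Let $g\in S_{j-1}$, as witnessed by $m$, and let $k_0$ be least with $\max E_{k_0}\ge m$. Then $\la g,v_k\ra$ is $0$ for $k<k_0$ and at most $1$ for $k=k_0$. For $k>k_0$ it is at most $mN_{j-1}(u_k)\le2^{-k}$.

Next let $g=\sum g_i\in L_{j-1}\subseteq B_j$. For every $r$, the function $\sum_{i>r}g_i$ belongs to $B_j$ and is bounded by $1/r$. Thus
\[ |v_k|_{L_{j-1}}\le rN_{j-1}(u_k)+N^{1/r}(v_k). \]
So $|v_k|_{L_{j-1}}\to0$, and we may assume this sequence to be summable. This proves the claim.

\smallskip
\emph{Step 2: the rounding errors.} For $f\in\widetilde K_j$ put
\[ \psi_k(f)=\max_{\gamma\in\Gamma}\la R_j(f)^\gamma-f^\gamma,v_k\ra. \]
This is a continuous function of $f$. It is at most $1$, and it is nonnegative because the average over $\gamma$ is zero. For fixed $f$, a single $\gamma$ attains the maximum for all $k$, since the $E_k$ are disjoint. Hence $\psi_k(f)\le\la R_j(f)^\gamma,|u_k|\ra\to0$ by Fact \ref{ell1}(i).

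We check the covering condition of Lemma \ref{peaks}. Given $\delta>0$, choose $\eta$, then $i\ge j$, and then $r$, so that
\[ \limsup_kN^\eta(v_k)<\frac\delta2,\qquad \tau_i<\frac\delta2,\qquad \frac1{r\eta^2}\le\eps_{i+1}. \]
Let $k$ be so large that $N^\eta(v_k)<\delta/2$ and $d_k>\max(r,i)$. It suffices to show that $f_{<d_k}$ takes fewer than $r$ values on $\{\psi_k\ge\delta\}$.

Suppose that $f_1,\dots,f_r$ in this set have distinct restrictions below $d_k$. Let $\gamma_l$ attain $\psi_k(f_l)$, and put
\[ h=\frac1r\sum_{l\le r}R_j(f_l)^{\gamma_l},\qquad \bar h=\frac1r\sum_{l\le r}f_l^{\gamma_l},\qquad H=\{h-\bar h>\eta\}\cap\bigcup_{n\in E_k}I_n. \]
Give a level $I_n$, $n\in E_k$, the uniform probability, and condition on the coordinates with first index less than $j$. The events $R_j(f_l)^{\gamma_l}$ then depend on the distinct coordinates $(j,(f_l)_{<n})$. So they are independent, with probabilities $f_l^{\gamma_l}$. By Chebyshev's inequality, the conditional probability of $H$ is at most $\bar h/(r\eta^2)$. Consequently,
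\[ \varphi(H)\le\frac{\varphi(\bar h)}{r\eta^2}\le\eps_{i+1}. \]
Moreover, $H$ has depth at most $j$, vanishes below $d_k$, and satisfies $\chi_H\le rh$ with $h\in B_j$. Therefore $H\in S_i$, and \eqref{dom} yields
\[ \la H,v_k\ra\le\la H,|u_k|\ra\le|u_k|_{\mc D_{i+1}}\le\tau_i. \]
On the support of $v_k$ we have $h-\bar h\le\min(h,\eta)+\chi_H$, and $\min(h,\eta)\in B_j$. This gives the contradiction
\[ \delta\le\la h-\bar h,v_k\ra\le N^\eta(v_k)+\tau_i<\delta. \]

By Lemma \ref{peaks} we may now assume that $\sum_k\psi_k\le3$. Every partial sum $v$ of $(v_k)$ then satisfies $|v|_{\mc D_j}\le3+|v|_{K_j}+\la w,v\ra$, and Step 1 finishes the proof.
\end{proof}

\subsection{Approximate majorants in $Y$}
Let $Y_k$ be the set of nonnegative vectors of $Y$ supported in $E_k$. Let $G_k$ consist of the functions $g\in d_kB_j$ with $g\le1$ which are supported on the levels in $E_k$. For $y\in Y_k$ put
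\[ \Delta_k(y)=\max_{g\in G_k}\la g,\bar u_k-\widehat y\ra=\max_{g\in G_k}\la g,(\bar u_k-\widehat y)^+\ra. \]
The two maxima agree because $\bar u_k-\widehat y$ has depth at most $j$. Rescaling the functions in the definition of $N^\eta$, we get
\begin{equation}\label{scale}
N^\eta\big((\bar u_k-\widehat y)^+\big)\le\eta\,\Delta_k(y)\quad\text{if }d_k\ge1/\eta.
\end{equation}

\begin{lem}\label{lower}
Let $k_1<\dots<k_r$, let $a_1,\dots,a_r\ge0$, and put $A=\|\sum a_iu_{k_i}\|/\eps_{j+2}$. There are $z_i\in Y_{k_i}$ such that
\[ \Big\|\sum_ia_iz_i\Big\|\le A\qquad\text{and}\qquad\sum_i\frac{a_i}i\,\Delta_{k_i}(z_i)\le A. \]
\end{lem}

\begin{proof}
Let $\bar u=\sum a_i\bar u_{k_i}$ and $G=\{\sum_ig_i/i:g_i\in G_{k_i}\}$. Suppose that $g=\sum g_i/i\in G$ and $\varphi(g)\le1$. Then $\eps_{j+2}g_i/i\in S_j\subseteq B_{j+1}$ for each $i$, so $\eps_{j+2}g\in L_{j+1}$. By \eqref{dom}, $\la g,\bar u\ra\le A$. As $G$ is convex and contains $0$, scaling gives
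\[ \la g,\bar u\ra-A\varphi(g)\le A\quad\text{for all }g\in G. \]
The left side is the minimum of $\la g,\bar u-\widehat y\ra$ over all $y\ge0$ supported in $\bigcup_iE_{k_i}$ with $\|y\|\le A$. By the finite-dimensional minimax theorem, one such $y$ satisfies $\la g,\bar u-\widehat y\ra\le A$ for all $g\in G$. Take $z_i=P_{E_{k_i}}y/a_i$ if $a_i>0$, and $z_i=0$ otherwise.
\end{proof}

\subsection{Proof of the embedding theorem}

\begin{proof}[Proof of Theorem \ref{A}(b)]
If $X$ contains $c_0$, apply Lemma \ref{tail} to a block sequence equivalent to the basis of $c_0$. The resulting sequence $(u_k)$ is also equivalent to that basis, so we are done if $j=0$.

Otherwise apply Lemma \ref{lower} with $k_i=i$ and $a_i=1$, let $r\to\infty$, and pass to a coordinatewise limit. We obtain $z_k\in Y_k$ with bounded partial sums and $\sum_k\Delta_k(z_k)/k<\infty$. In particular, $\liminf_k\Delta_k(z_k)=0$. By \eqref{scale} with $\eta=1$,
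\[ c\le N_j(\bar u_k)\le\|z_k\|+\Delta_k(z_k). \]
Thus $(z_k)$ has a seminormalized subsequence, which is equivalent to the basis of $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(c) and (d)]
It is enough to consider block subspaces without $\ell_1$, and we may assume that $j\ge1$ in Lemma \ref{tail}. Fix a free ultrafilter $\mc U$ on $\NN$. For bounded sequences $\mathbf y=(y_k)$ in $Y$, write $\|\mathbf y\|=\lim_{\mc U}\|y_k\|$. Let $\mc M$ be the set of bounded $\mathbf y\in\prod_kY_k$ such that
\[ \lim_{\eta\to0}\lim_{k\to\mc U}N^\eta\big((\bar u_k-\widehat{y_k})^+\big)=0. \]
This set has three properties.
\begin{itemize}
\item[(M1)] By \eqref{scale}, it contains every bounded $\mathbf y\in\prod_kY_k$ with $\lim_{\mc U}\Delta_k(y_k)<\infty$. So it is nonempty, by Lemma \ref{lower} with $r=1$.
\item[(M2)] It is closed under the coordinatewise minimum $\wedge$, since $(t-a\wedge b)^+\le(t-a)^++(t-b)^+$.
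\item[(M3)] It is closed with respect to the pseudometric $\|\mathbf y-\mathbf z\|$, since $N^\eta(\widehat y)\le\|y\|$.
\end{itemize}

Let $\kappa=\inf\{\|\mathbf y\|:\mathbf y\in\mc M\}$. If $\kappa=0$, then $0\in\mc M$, so $(\bar u_k)$ has a negligible subsequence. By Lemma \ref{upper}, a subsequence of $(u_k)$ is equivalent to the basis of $c_0$. By (b), it is equivalent to a nonnegative normalized block sequence in $Y$, and we are done. Assume from now on that $\kappa>0$.

\begin{nnclaim}
If $Y$ has finite cotype, there is $\mathbf y\in\mc M$ with $\|(\mathbf y-\mathbf z)^+\|=0$ for all $\mathbf z\in\mc M$.
\end{nnclaim}

Indeed, let $Y$ have cotype $q<\infty$. If $\mathbf y^1\ge\mathbf y^2\ge\cdots$ lie in $\mc M$, then all finite sums $\sum_i\pm(y^i_k-y^{i+1}_k)$ have norm at most $\|y_k^1\|$. The cotype inequality gives $\sum_i\|\mathbf y^i-\mathbf y^{i+1}\|^q<\infty$. Hence $\mc M$, directed downwards by (M2), is a Cauchy net. The ultraproduct of the cones $Y_k$ is complete, so by (M3) this net has a limit in $\mc M$. The limit is as claimed.

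Fix $\mathbf y\in\mc M$ with $\|\mathbf y\|<2\kappa$. If $Y$ has finite cotype, take the one from the Claim, which has norm $\kappa$. Put
\[ A_k(M)=\{z\in Y_k:\|z\|\le M,\ \Delta_k(z)\le M\},\qquad M_i=i2^i/\eps_{j+2}. \]
For each $i$, the following statements hold for $\mc U$-almost all $k$:
\begin{itemize}
\item[$(\alpha_i)$] $\kappa/2\le\|y_k\|\le2\kappa$, and $\|y_k\wedge z\|\ge\|y_k\|/2$ for all $z\in A_k(M_i)$;
\item[$(\beta_i)$] if $Y$ has finite cotype, then $\|(y_k-z)^+\|\le2^{-i}$ for all $z\in A_k(M_i)$.
\end{itemize}
Otherwise counterexamples $z_k$, completed by zeros, would form a member $\mathbf z$ of $\mc M$ by (M1). This would contradict either $\|\mathbf y\wedge\mathbf z\|\ge\kappa>\|\mathbf y\|/2$ or the Claim.

Choose $k_1<k_2<\dots$ so that $k_i$ satisfies $(\alpha_i)$ and $(\beta_i)$, and so that $v_i=(\bar u_{k_i}-\widehat{y_{k_i}})^+$ is negligible. These properties pass to subsequences. By Lemma \ref{upper} we may assume that the partial sums of $(v_i)$ are $N_j$-bounded by some $C'$. Then
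\[ c\Big\|\sum a_iu_{k_i}\Big\|\le\Big\|\sum a_iy_{k_i}\Big\|+C'\max_i|a_i|\le\Big(1+\frac{2C'}\kappa\Big)\Big\|\sum a_iy_{k_i}\Big\|. \]

For the lower estimate, let $a_i\ge0$ and $\|\sum a_iu_{k_i}\|=1$, and take $z_i$ from Lemma \ref{lower}. If $a_i\ge2^{-i}$, then $z_i\in A_{k_i}(M_i)$, and we put $y_i'=y_{k_i}\wedge z_i$. Otherwise put $y_i'=y_{k_i}$. Then $\|y_i'\|\ge\|y_{k_i}\|/2$ and
\[ \Big\|\sum a_iy_i'\Big\|\le\frac1{\eps_{j+2}}+2\kappa. \]
After normalizing the $y_{k_i}$, we get (d).

If $Y$ has finite cotype, then $(\beta_i)$ and $a_i\le1$ give $\sum a_i\|y_{k_i}-y_i'\|\le1$. So $(u_{k_i})$ is equivalent to $(y_{k_i})$, which proves (c).
\end{proof}

\subsection{Examples}

\begin{exa}[prescribed $\ell_p$ spaces]
For $1<p<\infty$ we obtain a combinatorial space which contains a complemented $\ell_p$ and is $\{\ell_1,\ell_p\}$-saturated. An $\ell_1$-sum of combinatorial spaces is combinatorial, and each of its subspaces contains $\ell_1$ or a subspace of a summand. Hence, for every countable $P\subseteq[1,\infty)$ with $1\in P$, some combinatorial space contains all $\ell_p$, $p\in P$, and is saturated by them.
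\end{exa}

\begin{exa}[$\ell_1$-saturation]
Every $\ell_1$-saturated space of finite cotype with an unconditional basis is complemented in an $\ell_1$-saturated combinatorial space. Whenever the former fails the Schur property, we get an example of the kind constructed in \cite[Theorem 4.12]{Zoo}.
\end{exa}

\begin{exa}[Tsirelson spaces]
In Tsirelson's space $T$ and in $T^*$, normalized block sequences supported on the same successive intervals are uniformly equivalent (see \cite{CS}). By Theorem \ref{A}(d), both spaces have conservative extensions, although $T^*$ does not have finite cotype. These extensions contain neither $c_0$ nor any $\ell_p$ with $p>1$, and yet they are not $\ell_1$-saturated.
\end{exa}

\begin{rem}\label{old}
The family of Theorem \ref{zoo} does not suffice for Theorem \ref{A}. With $J_n=[2^{n-1},2^n)$, $n\ge3$, the family $\mc F(\ell_2)$ is defined by the condition $\sum_n(|F\cap J_n|/|J_n|)^2\le1$. Fix $0<\theta<1$, and let $u_n\ge0$ be a vector on $J_n$ whose $i$ largest coordinates add up to $(i/|J_n|)^\theta$ for each $i$. Then $\|\sum a_nu_n\|\ge\|a\|_\infty$, and this norm differs by at most $\|a\|_\infty\sum|J_n|^{-\theta}$ from
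\[ \sup\Big\{\sum|a_n|t_n^\theta:t\ge0,\ \|t\|_2\le1\Big\}=\|a\|_{2/(2-\theta)}. \]
So $X_{\mc F(\ell_2)}$ contains $\ell_p$ for every $1<p<2$.
\end{rem}

\section{A subspace that cannot be avoided}\label{counter}

We now prove Theorem \ref{B}. The notation here is independent of that in Sections \ref{family} and \ref{subspaces}.

\subsection{The space $W$}
Let $m_j=8^j$ and $n_0=2$. Choose recursively $\alpha_j\in[1/2,1)$ and integers $n_j>n_{j-1}$ with
\[ (2n_{j-1})^{1-\alpha_j}\le2,\qquad n_j^{1-\alpha_j}\ge m_j. \]
Then $\log m_j/\log n_j\to0$. Following \cite{OS}, let $W$ be the completion of $c_{00}$ under the norm satisfying
\[ \|a\|=\max\Big\{\|a\|_\infty,\Big(\sum_{j\ge1}|a|_j^2\Big)^{1/2}\Big\},\qquad |a|_j=\frac{\|a\|^{(n_j)}}{m_j}. \]
Here $\|a\|^{(n)}$ is the supremum of $\sum_i\|P_{J_i}a\|$ over all families of at most $n$ disjoint intervals $J_i$. The norm is obtained by the usual increasing iteration, which stays below the $\ell_1$-norm. The unit vectors form a normalized $1$-unconditional basis.

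Call a block sequence $(x_i)$ in $W$ \emph{flat} if $\limsup_i\|x_i\|^{(n)}\le1$ for every $n$, and write $x_H=\sum_{i\in H}x_i$. The following estimates are of a standard kind (compare \cite{GM,OS}). We prove them for our parameters.

\begin{lem}\label{flat}
{\rm(i)} Every block sequence in $W$ has a flat block sequence with norms in $[1/2,1]$.

{\rm(ii)} If $(x_i)$ is flat and $j\ge1$, there are sets $H$ with $|H|=n_j$ and $\min H$ arbitrarily large such that
\[ \|x_H\|\le\|x_H\|^{(n_{j-1})}\le13n_j/m_j. \]

{\rm(iii)} $W$ is reflexive.
\end{lem}

\begin{proof}
(i) Fix $N\ge2$. Every block subspace contains an average $x$ of $N$ successive blocks from its unit ball with $\|x\|\ge1/2$. Otherwise sums of $N^s$ such blocks would have norm at most $(N/2)^s$ for all $s$. This is impossible, since $n_j$ successive normalized blocks have a sum of norm at least $n_j/m_j=n_j^{1-o(1)}$. Such an average satisfies $\|x\|^{(n)}\le1+n/N$. Now take successive averages with $N\to\infty$.

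(ii) All limits below are taken as $\min H\to\infty$, with $|H|=r\le n_j$ fixed. By Ramsey's theorem we may assume that $h(r)=\lim\|x_H\|$ exists. We may also assume that the vectors $q_i=(|x_i|_l)_l\in\ell_2$ converge weakly to some $q$, and that $|\la q_i-q,q_k-q\ra|\le2^{-k}$ for $i<k$. By flatness, $q(l)\le1/m_l$ and $\limsup\|q_i-q\|_2\le1$. With $\theta(r)=2r^{\alpha_j}+4r/m_j$, it follows that
\begin{equation}\label{high}
\limsup\Big(\sum_{l\ge j}|x_H|_l^2\Big)^{1/2}\le\sqrt r+\frac{2r}{m_j}\le\frac{\theta(r)}2.
\end{equation}

Let $\lambda\ge1$ be least such that $h(r)\le\lambda\theta(r)$ for all $r\le n_j$. Consider a partition of $\NN$ into at most $n_{j-1}$ intervals. Fewer than $n_{j-1}$ of the vectors $x_i$, $i\in H$, are split by it, and each of these contributes at most $1+o(1)\le\lambda\theta(1)$ to the sum of the norms. The others form at most $n_{j-1}$ groups. By concavity and the choice of $\alpha_j$,
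\begin{equation}\label{low}
\limsup\|x_H\|^{(n_{j-1})}\le\lambda\Big(2(2n_{j-1})^{1-\alpha_j}r^{\alpha_j}+\frac{4r}{m_j}\Big)\le2\lambda\theta(r).
\end{equation}
Since $\sum_l1/m_l=1/7$, inequalities \eqref{high} and \eqref{low} give $h(r)\le(1/2+2\lambda/7)\theta(r)$. This forces $\lambda=1$. Now use \eqref{low} and $\theta(n_j)\le6n_j/m_j$.

(iii) No block sequence is equivalent to the basis of $c_0$, because $n_j/m_j\to\infty$. None is equivalent to the basis of $\ell_1$, by (i) and (ii). So James' theorem applies.
\end{proof}

\subsection{The space $Y$}
Put $Q_n=\{1,\dots,2^{9n}\}$ and
\[ \Theta=\{(t,x):t\in2^{<\NN},\ |t|\ge1,\ x\in Q_{|t|}\}. \]
The \emph{level} of $(t,x)$ is $|t|$. We write $f<g$ if all levels in $\supp f$ precede all levels in $\supp g$. Let $\mathbf 1_t$ be the characteristic function of $\{t\}\times Q_{|t|}$. Fix a list $(\xi_j)_{j\ge1}$ in which each member of $\bigcup_n(Q_1\times\dots\times Q_n)$ occurs infinitely often.

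Let $\Phi$ be the smallest set of functions on $\Theta$ with the following two properties.
\begin{itemize}
\item It contains all sets $\{(t,x_t):t\in C\}\subseteq\Theta$, where $C$ is a finite chain.
\item If $f_1<\dots<f_r$ lie in $\Phi$ and $r\le n_j$, then $(f_1+\dots+f_r)/m_j\in\Phi$. Such a function is said to have \emph{type $j$}.
\end{itemize}
The set $\Phi$ is closed under restrictions. Its members take values in $[0,1]$, and their supports have at most one point on each level.

A sequence $f_1<\dots<f_r$ in $\Phi$, of types $j_1,\dots,j_r$, is \emph{special} if
\[ \xi_{j_l}(|t|)\text{ is defined and equals }x\quad\text{whenever }i<l\text{ and }(t,x)\in\supp f_i. \]
Subsequences of special sequences are special. For $y\in c_{00}(\Theta)$ define
\begin{align*}
\nu(y)&=\sup\{\la f,|y|\ra:f\in\Phi\},\\
\nu_n(y)&=\sup\Big\{\sum_{i\le r}\la f_i,|y|\ra:(f_1,\dots,f_r)\text{ is special},\ r\le n\Big\},\\
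\rho(y)&=\nu(y)+\sum_{s\ge1}2^{-s}\nu_{n_s}(y),\\
\pi(y)&=\sup\Big\{\sum_{t\in C}\frac{\la\mathbf 1_t,|y|\ra}{|Q_{|t|}|}:C\text{ is a finite chain}\Big\}.
\end{align*}
For an integer $d\ge3$, let $Y_d$ be the completion of $c_{00}(\Theta)$ under $\max\{\pi,\rho/d\}$. As $\pi\le\nu$, this norm is equivalent to $\rho$. The space
\[ Y=\Big(\sum_{d\ge3}Y_d\Big)_{\ell_1} \]
has a $1$-unconditional basis. For $R\subseteq Q_{|t|}$ we have
\begin{equation}\label{node}
\|\chi_{\{t\}\times R}\|_{Y_d}\le\max\Big\{\frac{|R|}{|Q_{|t|}|},\frac2d\Big\}.
\end{equation}

\begin{prop}\label{incomp}
No subspace of $W$ embeds into $Y$.
\end{prop}

\begin{proof}
Otherwise, by Lemma \ref{flat}, the span of a seminormalized flat sequence $(x_i)$ embeds into $Y$. The images of the $x_i$ are weakly null. By Fact \ref{ell1}(ii), their components in some $Y_d$ do not tend to $0$. The same fact, applied to the sum defining $\rho$, shows that these components do not tend to $0$ in the norm $\nu$ either, because $\nu_n\le n\nu$.

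After passing to a subsequence and perturbing, we get finitely supported $z_1<z_2<\dots$ and constants $c,C>0$ with
\[ \nu(z_i)>c,\qquad \rho\Big(\sum a_iz_i\Big)\le C\Big\|\sum a_ix_i\Big\|. \]
Choose $g_i\in\Phi$ supported in $\supp z_i$ with $\la g_i,|z_i|\ra>c$. There is a single $\xi\in\prod_nQ_n$ such that $x=\xi(|t|)$ for all $(t,x)\in\bigcup_i\supp g_i$.

Choose $j_1<j_2<\dots$ and $H_1<H_2<\dots$ recursively. First take $j_l$ so that $\xi_{j_l}$ is an initial segment of $\xi$ defined on all levels of the $g_i$ with $i\in H_1\cup\dots\cup H_{l-1}$. Then take $H_l$ from Lemma \ref{flat}(ii) for $j=j_l$. Put
\[ x_l'=\frac{m_{j_l}}{13n_{j_l}}x_{H_l},\qquad z_l'=\frac{m_{j_l}}{13n_{j_l}}z_{H_l},\qquad f_l=\frac1{m_{j_l}}\sum_{i\in H_l}g_i. \]
Then $(x_l')$ is flat, finite subsequences of $(f_l)$ are special, and $\la f_l,|z_l'|\ra\ge c/13$. Given $s$, apply Lemma \ref{flat}(ii) to $(x'_l)$. It gives a set $H$ of size $n_s$ with
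\[ 2^{-s}n_s\frac c{13}\le\rho(z'_H)\le C\|x'_H\|\le13Cn_s8^{-s}. \]
This fails for large $s$.
\end{proof}

\subsection{Writing $W$ along a tree}
Let $\Lambda$ be the set of nonempty finite sequences $s$ in the unit ball of $W^*$ such that each $s(k)$ is a nonnegative multiple of $2^{-k-1}$. It is closed under nonempty initial segments and has finitely many members of each length. Rounding norming functionals down gives
\begin{equation}\label{norming}
\frac{\|a\|}2\le\sup_{s\in\Lambda}\sum_{k\le|s|}s(k)|a(k)|\le\|a\|.
\end{equation}
Write $\bar s$ for the last entry of $s$. A \emph{copy of $\Lambda$} consists of positive integers $l_1<l_2<\dots$ and distinct nodes $t_s\in2^{<\NN}$, $s\in\Lambda$, such that $|t_s|=l_{|s|}$ and $t_{s|k}\subseteq t_s$ for $1\le k\le|s|$. Given such a copy and $a\in c_{00}$, put
\[ w_a=\sum_{s\in\Lambda}\big|a(|s|)\big|\,\bar s\,\mathbf 1_{t_s}. \]
The next lemma says that $w_a$ becomes bounded in $Y_d$ once a few points, depending on $a$, are removed from every node.

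\begin{lem}\label{remove}
If $\|a\|\le1$, there are sets $Z_n\subseteq Q_n$ with $|Z_n|\le4^n$ such that the restriction $w'_a$ of $w_a$ to $\{(t,x):x\notin Z_{|t|}\}$ has norm at most $1$ in every $Y_d$.
\end{lem}

\begin{proof}
For nonzero $f\in\Phi$, let $J_f$ be the set of all $k$ such that $l_k$ lies in the smallest interval containing the levels of $\supp f$. Induction on the construction of $\Phi$, starting from \eqref{norming}, shows that $\la f,w_a\ra\le\|P_{J_f}a\|$, and that $\la f,w_a\ra\le|P_{J_f}a|_j$ if $f$ has type $j$. In particular, $\pi(w_a)\le\nu(w_a)\le1$.

Let $Z_n$ consist of the values $\xi_j(n)$, where defined, for those $j$ with $|a|_j>2^{-n}$. Since $\sum_j|a|_j^2\le1$, we have $|Z_n|\le4^n$.

Consider a special sequence $(f_1,\dots,f_r)$. Discarding terms, we may assume that $\la f_i,w_a'\ra>0$ for every $i$. Then $\supp f_i$ contains a point $(t,x)$ with $|t|\ge i$ and $x\notin Z_{|t|}$. For $i<r$ we have $x=\xi_{j_{i+1}}(|t|)$, and so
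\[ \la f_{i+1},w_a'\ra\le|a|_{j_{i+1}}\le2^{-|t|}\le2^{-i}. \]
Thus $\nu_n(w_a')\le2$ for all $n$, and $\rho(w_a')\le3\le d$.
\end{proof}

\subsection{Finding $W$ in a combinatorial space}
Let $T:Y\to X_{\mc F}$ satisfy $\|y\|\le\|Ty\|\le K\|y\|$. Fix an integer $d\ge8K$. From now on we use only the restriction of $T$ to $Y_d$.

\begin{lem}\label{tree}
There are a copy of $\Lambda$ with $l_1$ as large as we wish, integers $0=r_0<r_1<\dots$, and sets $G_s\subseteq(r_{|s|-1},r_{|s|}]$ such that, for every $s\in\Lambda$,
\[ \bigcup_{k\le|s|}G_{s|k}\in\mc F\qquad\text{and}\qquad\|P_{G_s}T\mathbf 1_{t_s}\|_1>\frac12. \]
\end{lem}

\begin{proof}
Say that an infinite set $M\subseteq\NN$ is \emph{good} for $(\beta,A)\in2^\NN\times\overline{\mc F}$ if, for every $r$,
\[ \|P_{A\setminus[1,r]}T\mathbf 1_{\beta|n}\|_1>\frac12\quad\text{for all but finitely many }n\in M. \]

\begin{nnclaim}
For every $\beta\in2^{\NN}$, every infinite $M$ has a subset which is good for $(\beta,A)$ for some $A\in\overline{\mc F}$.
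\end{nnclaim}

Choose $k_1<k_2<\dots$ in $M$ so that $v_i=T\mathbf 1_{\beta|k_i}$ converges coordinatewise, and let $v'_i=v_{2i}-v_{2i-1}$. The functional $\sum_i(-1)^i\mathbf 1_{\beta|k_i}/|Q_{k_i}|$ is dominated by $\pi$. The space $X_{\mc F}$ embeds isometrically into $C(\Sigma)$, where $\Sigma$ is the compact set of all $\sigma\in\{0,\pm1\}^\NN$ with support in $\overline{\mc F}$ (see \cite[Section 2.2]{Zoo}). By the Hahn--Banach and Riesz theorems, there is a measure $\mu$ on $\Sigma$ of variation at most $1$ with $\int\la\sigma,v_i'\ra\,d\mu=2$ for all $i$.

Fatou's lemma gives a $\sigma\in\Sigma$ with $\limsup_i|\la\sigma,v'_i\ra|\ge2$. Put $A=\supp\sigma$. Since $v'_i\to0$ coordinatewise, there are $N_i\to\infty$ such that $\|P_{A\setminus[1,N_i]}v_i'\|_1>1$ for infinitely many $i$. For each such $i$, one of $v_{2i}$ and $v_{2i-1}$ has $\ell_1$-norm greater than $1/2$ on $A\setminus[1,N_i]$. This proves the Claim.

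Take distinct $\beta_\alpha\in2^\NN$, $\alpha<\omega_1$. Apply the Claim recursively, at each stage to an infinite set almost contained in all sets chosen before. We get $A_\alpha\in\overline{\mc F}$ and an almost decreasing sequence of sets $M_\alpha$, with $M_\alpha$ good for $(\beta_\alpha,A_\alpha)$. These pairs form an uncountable subset of a compact metric space. Hence there is a nonempty countable set $\Pi$ of them without isolated points. For large $\alpha$, the set $M=M_\alpha$ is good for all pairs in $\Pi$.

Start with any $(\beta_\emptyset,A_\emptyset)\in\Pi$ and $l_0=0$. At stage $k$, choose distinct pairs $(\beta_s,A_s)\in\Pi$ for the finitely many $s\in\Lambda$ of length $k$. Since $\Pi$ has no isolated points, we can do this so that, with $s^-=s|(k-1)$,
\[ \beta_s|l_{k-1}=\beta_{s^-}|l_{k-1},\qquad A_s\cap[1,r_{k-1}]=A_{s^-}\cap[1,r_{k-1}]. \]
Take $l_k\in M$, $l_k>l_{k-1}$, so large that the nodes $t_s=\beta_s|l_k$ are distinct and $\|P_{A_s\setminus[1,r_{k-1}]}T\mathbf 1_{t_s}\|_1>1/2$. For sufficiently large $r_k$, the sets $G_s=A_s\cap(r_{k-1},r_k]$ satisfy the required inequality. Finally, $\bigcup_{i\le k}G_{s|i}=A_s\cap[1,r_k]\in\mc F$.
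\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{flat}(iii) and Proposition \ref{incomp}, it remains to embed $W$ into $X_{\mc F}$. Apply Lemma \ref{tree} with $2K^22^{-l_1}\le1/d$.

We first discard the points with large images. Fix $s\in\Lambda$, let $n=|t_s|$, and put $v_x=P_{G_s}Te_{(t_s,x)}$ for $x\in Q_n$. Since $G_s\in\mc F$, \eqref{node} shows that all sums $\sum_x\pm v_x$ have $\ell_1$-norm at most $K$. The inequalities of Khintchine and Minkowski give $\sum_x\|v_x\|_1^2\le2K^2$. So the set
\[ R_s=\{x\in Q_n:\|v_x\|_1>16^{-n}\} \]
has at most $2K^22^{8n}\le|Q_n|/d$ elements. Let $y_s$ be the characteristic function of $\{t_s\}\times(Q_n\setminus R_s)$. By \eqref{node},
\[ \|P_{G_s}Ty_s\|_1\ge\frac12-\frac{2K}d\ge\frac14. \]

Taking coordinatewise maxima, define
\[ u_k=\max\big\{\bar s\,|P_{G_s}Ty_s|:s\in\Lambda,\ |s|=k\big\}. \]
This vector is supported in $(r_{k-1},r_k]$. We show that $(u_k)$ is equivalent to the basis of $W$. Testing on the sets $\bigcup_{k\le|s|}G_{s|k}$ and using \eqref{norming}, we get
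\[ \Big\|\sum_ka(k)u_k\Big\|\ge\frac14\sup_{s\in\Lambda}\sum_{k\le|s|}s(k)|a(k)|\ge\frac{\|a\|}8. \]

For the upper estimate, choose pairwise disjoint sets $G_s'\subseteq G_s$ such that $u_k=\sum_{|s|=k}\bar s\,|P_{G'_s}Ty_s|$. Let $P^s$ be the restriction to the support of $\mathbf 1_{t_s}$, and define
\[ T'=\sum_sP_{G'_s}TP^s \]
on $c_{00}(\Theta)$. This operator is the average of $(\sum_s\epsilon_sP_{G_s'})T(\sum_s\epsilon_sP^s)$ over all choices of signs $\epsilon_s$. Hence $\|T'\|\le K$.

Let $a\in c_{00}$ with $\|a\|\le1$, and put $y=\sum_s|a(|s|)|\,\bar s\,y_s$. Then $0\le y\le w_a\le1$ and $|T'y|=\sum_k|a(k)|u_k$. With $Z_n$ from Lemma \ref{remove}, write $y=y'+y''$, where $y''$ is the restriction of $y$ to $\{(t,x):x\in Z_{|t|}\}$.

Since $0\le y'\le w_a'$, we have $\|T'y'\|\le K$. On level $n$, the vector $y''$ has at most $2^n4^n$ nonzero coordinates. By the definition of $R_s$, the operator $T'$ maps each of the corresponding unit vectors to a vector of norm at most $16^{-n}$. Hence $\|T'y''\|\le\sum_n2^{-n}=1$. We conclude that, for all $a\in c_{00}$,
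\[ \frac18\|a\|\le\Big\|\sum_ka(k)u_k\Big\|\le(K+1)\|a\|.\qedhere \]
\end{proof}

\section{Further questions}\label{questions}

The proof of Lemma \ref{tree} depends on the copies of $\ell_1$ along the branches of the tree. Our results therefore do not settle the following.

\begin{que}
Does every reflexive space with an unconditional basis have a conservative extension?
\end{que}

By Theorem \ref{A}, the absence of $c_0$ can always be preserved, whereas we have preserved $\ell_1$-saturation only under additional assumptions such as finite cotype.

\begin{que}
Does every $\ell_1$-saturated space with an unconditional basis embed into an $\ell_1$-saturated combinatorial space?
\end{que}

\end{document}
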